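# Invisible variable orders in fractional diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a variation of the order of a time-fractional diffusion equation can always be detected from boundary data. On the half-line the answer is no. Arbitrarily close to any constant $\alpha_0\in\,]0,1[$ we construct a continuum of measurable orders which differ from $\alpha_0$ almost everywhere and produce exactly the flux of the homogeneous medium, for every input and for all times. Thus the uniqueness theorems of Borg, Marchenko and Krein have no analogue for the order. An invisible anomaly must change sign and have infinite measure. In three dimensions we obtain anomalies which are invisible to radial sources, and we show that the enclosure formula of Ikehata and Kian in a bounded domain is false without their jump condition.

AMS: 35R30, 35R11, 34A55

## 1. Introduction

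Let $\Omega=\,]0,\infty[$. By an *order* we mean a function $\alpha\in L^\infty(\Omega)$ with $0<\operatorname{ess\,inf}\alpha\le\operatorname{ess\,sup}\alpha<1$. Given an input $g$, let $u=u_g$ solve

$$
\begin{cases}
(\partial_t^{\alpha(x)}-\partial_x^2)u=0, & x\in\Omega,\ t>0,\\
u(x,0)=0, & x\in\Omega,\\
u(0,t)=g(t), & t>0,
\end{cases}
\tag{1.1}
$$

with the Caputo derivative

$$
\partial_t^{\alpha(x)}u(x,t)=\frac1{\Gamma(1-\alpha(x))}\int_0^t(t-s)^{-\alpha(x)}\partial_su(x,s)\,ds .
$$

This models subdiffusion into a stratified medium, $x$ being the depth. Write $\alpha=\alpha_0+h$, where $\alpha_0\in\,]0,1[$ is a known background value. The following question precedes any attempt to locate or reconstruct the anomaly $h$.

**Problem.** Suppose that, for every input $g$, the flux $-\partial_xu_g(0,t)$, $t>0$, is that of the homogeneous medium of order $\alpha_0$. Does it follow that $h=0$?

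The results on space-dependent orders known to us are positive and concern bounded domains. Kian, Soccorsi and Yamamoto [11] proved that, in dimension at least three, the Dirichlet-to-Neumann map determines every $L^\infty$ order. Ikehata and Kian [10] recovered the distance to the anomaly from one measurement by the enclosure method. They assumed the jump condition $\pm h\ge C\operatorname{dist}(\cdot,\partial D)^\kappa$ on the region $D$ where the order varies. Under monotonicity assumptions on the candidates, Hong, Jin and Kian obtained uniqueness from the flux at one point, for piecewise constant orders on an interval [7] and for measurable orders in dimensions two and three [8]. In [9] they removed monotonicity for spherical and certain polygonal inclusions.

It is natural to ask whether the sign conditions in [8, 10] are only technical. The classical one-dimensional theory suggests that they are. When the order is constant, the flux gives a Weyl function. On the half-line this function determines a bounded potential [1, 12], or a positive density (Krein's theorem, see [6]), without regularity, monotonicity or decay assumptions. We show that the order behaves differently.

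### 1.1. Statement of the main result

An *input* is a continuous function $g$ with $e^{-t}g\in L^1(\mathbb R_+)$ whose Laplace transform satisfies $|\hat g(\tau)|\le C|\tau|^{-4}$ for $\operatorname{Re}\tau\ge1$. Examples are all $g\in C_0^\infty(]0,\infty[)$ and $g=t^\kappa$ with $\kappa\ge3$.

**Proposition 1.1.** *Let $\alpha$ be an order. For $\operatorname{Re}\tau>0$ there is a unique $\psi=\psi(\cdot,\tau)\in H^2(\Omega)$ with*

$$
\psi''=\tau^{\alpha(x)}\psi,\qquad \psi(0)=1,
\tag{1.2}
$$

*and $M_\alpha(\tau)=-\psi'(0,\tau)$ is holomorphic. For every input $g$, problem (1.1) has a unique solution $u_g\in C^1([0,\infty[;H^2(\Omega))$ with $e^{-t}u_g\in W^{1,\infty}(\mathbb R_+;H^2(\Omega))$. The Laplace transform of its flux is $M_\alpha\hat g$.*

**Definition 1.2.** An order $\alpha$ is *invisible* if, for every input, it produces the same flux for all $t>0$ as the constant order $\alpha_0$. Equivalently,

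$$
M_\alpha(\tau)=\tau^{\alpha_0/2},\qquad\tau>0 .
$$

**Theorem 1.1.** *Let $\alpha_0\in\,]0,1[$, $d\ge0$ and $\eta>0$. There is a continuum of invisible orders $\alpha$ such that*

$$
\alpha=\alpha_0\ \text{ on }]0,d[,\qquad 0<|\alpha-\alpha_0|<\eta\ \text{ a.e. on }]d,\infty[ .
$$

*Moreover, there is $\beta>\alpha_0$ such that, for these orders and every $x>d$,*

$$
0<\psi(x,\tau)\le\exp(-\tau^{\beta/2})\quad\text{for all sufficiently large }\tau .
\tag{1.3}
$$

In the homogeneous medium $\psi=\exp(-x\tau^{\alpha_0/2})$. So the anomaly changes the exponent of decay at every depth beyond $d$, although it leaves no trace at the boundary. The next theorem shows that an invisible anomaly has to change sign and has to be unbounded.

**Theorem 1.2.** *Let $\alpha$ be invisible. If $\alpha\ge\alpha_0$ a.e., or if $\{\alpha>\alpha_0\}$ has finite measure, then $\alpha=\alpha_0$ a.e.*

We turn to $\mathbb R^3$, where $B_R$ denotes the ball of radius $R$ about a fixed point $p$. For a radial $\Psi\in L^2(\mathbb R^3)$ and $\tau>0$, let $U^0\in H^2(\mathbb R^3)$ solve

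$$
(\Delta-\tau^{\alpha_0})U^0+\tau^{\alpha_0-1}\Psi=0 .
$$

This is the Laplace transformed equation for free subdiffusion with initial value $\Psi$. One of the two probes of [10] is

$$
\Psi=(R_2^2-|x-p|^2)^m(|x-p|^2-R_1^2)^m\,\mathbf 1_{B_{R_2}\setminus B_{R_1}},\qquad m=0,1,\dots
$$

Take the body $B_R$ and the obstacle $D=B_{R_0}$, where $0<R_0<R<R_1<R_2$. Let $U\in H^2(B_R)$ solve $(\Delta-\tau^{\alpha_0+h\mathbf 1_D})U=0$ with $U=U^0$ on $\partial B_R$. The indicator function of [10] is

$$
I(\tau)=\int_{\partial B_R}(\partial_\nu U-\partial_\nu U^0)\,U^0\,dS .
$$

Under the jump condition, Theorem 1.1 of [10] gives

$$
\lim_{\tau\to\infty}\tau^{-\alpha_0/2}\log|I(\tau)|=-2(R_1-R_0).
\tag{1.4}
$$

**Corollary 1.3.** *Let $\eta>0$.*

(i) *There is an order $\alpha$ on $\mathbb R^3$, equal to $\alpha_0$ in $B_R$ and with $0<|\alpha-\alpha_0|<\eta$ a.e. outside, which has the following property. For every radial $\Psi\in L^2$ supported in $\overline{B_R}$ and every $\tau>0$, the $H^2(\mathbb R^3)$ solution of $(\Delta-\tau^{\alpha(x)})U+\tau^{\alpha(x)-1}\Psi=0$ equals $U^0$ in $B_R$.*

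(ii) *There is $h$ with $0<|h|<\eta$ a.e. in $D=B_{R_0}$ for which the limit in (1.4) exists and equals $-2R_1$.*

In (ii) the enclosure method reports an obstacle of radius zero, although the obstacle may fill almost the whole body.

We know of no earlier example of two orders with the same Dirichlet-to-Neumann map. The closest results seem to be the non-uniqueness examples for dispersive layered media of Skaar and Haakestad [16], Philbin's reflectionless profiles [15], and the damping of Castro and Cox [2], which achieves arbitrarily large decay. In those works the dispersion law or its strength can be designed. Here the coefficient must be the pure power $\tau^{\alpha(x)}$ at almost every point. For a different equation, non-uniqueness among bounded measurable conductivities in three dimensions is announced in [14].

The proof first allows a probability distribution of orders at each point, and then removes this relaxation by the Baire category method of Cellina [3]; see also [4, 5]. The use of the Riccati equation for the Weyl function comes from layer stripping [17]. Two further points make the construction work.

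* A fine mixture of orders causes a small error *uniformly in $\tau$*, provided that a slightly higher order is still present in relaxed form. Averaging controls the low frequencies, and the higher order dominates the high ones.
* Such an error can be removed exactly. We continue $k=\tau^{\alpha_0/2}$ to a sector wider than a half-plane, on whose edges the Riccati equation is stable in the direction of increasing depth.

Section 2 contains the proofs of Proposition 1.1 and Theorem 1.2. In Section 3 we derive Theorem 1.1 and Corollary 1.3 from two lemmas, which are proved in Section 4. Section 5 collects further consequences and the questions left open.

## 2. Proof of Proposition 1.1 and Theorem 1.2

### 2.1. Proof of Proposition 1.1

Put $q=\tau^{\alpha(x)}$. For $\operatorname{Re}\tau>0$ we have $|q|\ge\min(1,|\tau|)$ and $\operatorname{Re}q\ge c|q|$, where $c=\cos(\frac\pi2\operatorname{ess\,sup}\alpha)>0$. The Lax–Milgram lemma gives a unique $\psi$, which is holomorphic in $\tau$ with values in $H^2(\Omega)$. For $\operatorname{Re}\tau\ge1$, testing (1.2) with $\overline\psi-e^{-x}$ yields

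$$
\int_0^\infty(|\psi'|^2+|q||\psi|^2)\,dx\le C|\tau|,
$$

and hence $\|\psi\|_{H^2}\le C|\tau|$. Therefore

$$
u_g(\cdot,t)=\frac1{2\pi i}\int_{\operatorname{Re}\tau=1}e^{\tau t}\hat g(\tau)\psi(\cdot,\tau)\,d\tau
$$

has the stated regularity. Moving the line to the right shows that it vanishes for $t\le0$, and its Laplace transform is $\hat g\psi$.

For functions of this class with zero initial value, the Laplace transform of $\partial_t^{\alpha(x)}u$ is $\tau^{\alpha(x)}\hat u$. So (1.1) is equivalent to $\hat u=\hat g\psi$. This gives existence, uniqueness and the formula for the flux. $\square$

### 2.2. Proof of Theorem 1.2

Let $\tau>0$ and $k=\tau^{\alpha_0/2}$. The function $\psi$ is positive, decreasing and convex, and $\psi'(0)=-k$. Thus $1-kx\le\psi\le1$. Integration by parts gives

$$
0=M_\alpha(\tau)-k=k^2\int_0^\infty(\tau^{h(x)}-1)\,\psi\,e^{-kx}\,dx .
$$

If $h\ge0$, the choice $\tau=2$ shows that $h=0$. If $\{h>0\}$ has finite measure, then for $\tau<1$

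$$
\int_{\{h<0\}}(\tau^{h}-1)\,\psi\,e^{-kx}\,dx\le|\{h>0\}| .
$$

The integrand tends to $+\infty$ as $\tau\to0$. By Fatou's lemma $h\ge0$ a.e., and we are in the first case. $\square$

## 3. Proof of Theorem 1.1

Fix $0<\gamma\le1/400$ with $\alpha_0\gamma<\min(\eta,1-\alpha_0)$. A second parameter $\varepsilon>0$ is taken sufficiently small in terms of $\gamma$. Unless otherwise stated, $C,c>0$ depend only on $\gamma$. A prime means $\partial_x$. We write

$$
k=\tau^{\alpha_0/2}=e^z,\qquad X=|k|x,\qquad\langle z\rangle=1+|z|,\qquad S=\{|\operatorname{Im}z|<7\pi/8\}.
$$

### 3.1. The relaxed problem

Let $\mathcal Y$ be the set of measurable families $\mu=(\mu_x)_{x>0}$ of probability measures on $[-2\gamma,2\gamma]$, modulo equality a.e. We give it the topology of vague convergence of the measures $\mu_x(ds)\,dx$. This space of Young measures is compact and metrizable; see, for example, [13]. Put

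$$
q_\mu(x,z)=k^2\int e^{zs}\,\mu_x(ds).
$$

If $\mu_x$ is the Dirac mass $\delta_{\sigma(x)}$, then $q_\mu=\tau^{\alpha(x)}$ with $\alpha=\alpha_0(1+\sigma/2)$. We seek $\mu$ of this form such that, for every real $z$, the problem

$$
w^2-w'=q_\mu,\qquad w(0,z)=k
\tag{3.1}
$$

has a solution on $[0,\infty[$ lying between two positive constants. Then $\psi=\exp(-\int_0^xw)$ solves (1.2), and $M_\alpha=k$.

We start from an explicit approximate solution. Let $\lambda_+$ and $\lambda_-$ be the uniform probability measures on $[0,\gamma]$ and $[-\gamma,0]$, and let $\Phi_\pm(z)=\int e^{zs}\lambda_\pm(ds)$. Define the positive functions

$$
\theta_s(x)=\frac{2^{-s}x^{1-s}}{\Gamma(\frac34-s)}\int_0^1(1-y)^{-\frac14-s}y^{\frac14}e^{-xy}\,dy,\qquad
a_\pm(x)=\varepsilon\int_0^\gamma\Big(1-\frac s\gamma\Big)\theta_{\mp s}(x)\,ds .
$$

Set

$$
P_x=(1-a_+-a_-)\delta_0+a_+\lambda_++a_-\lambda_-,\qquad\mu_x^0=P_x*P_x,\qquad
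b=a_+(\Phi_+-1)+a_-(\Phi_--1),
$$

so that $q_{\mu^0}=k^2(1+b)^2$. Finally let

$$
\phi(x,z)=-2k\int_0^xe^{2k(x-y)}b(y,z)\,dy,\qquad W=k(1+\phi).
$$

Since $\phi'=2k(\phi-b)$, we have

$$
W^2-W'=q_{\mu^0}+k^2(\phi^2-b^2),\qquad W(0,z)=k .
\tag{3.2}
$$

We look for solutions of (3.1) in the form $w=W+Hf$, where

$$
H=k(1+a_+\Phi_+)A(z),\qquad A(z)=z^{-2}(1-e^{-\gamma z/3})^3 .
$$

In $S$ we have $\operatorname{Re}\Phi_+\ge0$, hence $|1+a_+\Phi_+|\ge1$. The only zero of $H(x,\cdot)$ in $S$ is therefore a simple zero at $z=0$.

Let $\varrho(x)=\min(x^{3/2},x^{-1/3})$. Consider functions on $]0,\infty[\times S$ that are measurable in $x$, holomorphic in $z$ and real for real $z$. The norms

$$
\|f\|_{\mathcal F}=\sup\frac{|f|}{\varrho\,\min(1,X)^{1/2}},\qquad
\|G\|_{\mathcal G}=\sup\frac{|G|}{|W|\,\varrho\,(\langle z\rangle^{-2}+X^{-1/2})}
$$

define two Banach spaces $\mathcal F$ and $\mathcal G$ of such functions. Let $\mathcal V$ be the space of real measurable $v(x)$ with $\|v\|_{\mathcal V}=\sup|v|/\varrho<\infty$. We call $f\in\mathcal F$ *regular* if every $f(\cdot,z)$ is locally absolutely continuous on $]0,\infty[$. Differential equations are understood for each $z$ and a.e. $x$. For $f\in\mathcal F$ we have $W+Hf\to k$ as $x\to0$.

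**Lemma 3.1.** *On $]0,\infty[\times S$ we have*

$$
a_\pm\le C\varepsilon,\qquad a_-\ge c\varepsilon\varrho,\qquad|W-k(1+a_+\Phi_+)|\le C\varepsilon|k|,
\tag{3.3}
$$

$$
|Hf|\le C\|f\|_{\mathcal F}\,|W|\,\langle z\rangle^{-2},\qquad f\in\mathcal F .
\tag{3.4}
$$

*The function $G_0=k^2(\phi^2-b^2)/H$ satisfies $\|G_0\|_{\mathcal G}\le C\varepsilon^2$.*

In particular $\mu^0\in\mathcal Y$ and $|W|\ge|k|/2$.

**Lemma 3.2.** *There is $C_1$, depending only on $\gamma$, with the following property. Let $f$ be regular with $\|f\|_{\mathcal F}\le\varepsilon$, and suppose that $w=W+Hf$ satisfies*

$$
w^2-w'=q+HG,\qquad\|G\|_{\mathcal G}\le\varepsilon/C_1,
$$

*for some function $q$. Then there are a regular $f_1$ and $v\in\mathcal V$ with $\|f_1\|_{\mathcal F}+\|v\|_{\mathcal V}\le C_1\|G\|_{\mathcal G}$ such that $w_1=w+Hf_1$ satisfies*

$$
w_1^2-w_1'=q+v\,k(1+b)H .
$$

Both lemmas are proved in Section 4.

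The correction in Lemma 3.2 is a change of the distribution of orders. Indeed,

$$
A(z)=\Big(\int_{-\gamma/3}^0e^{zs}ds\Big)^2(1-e^{-\gamma z/3})=\int e^{zs}\lambda_0(ds),
$$

where the signed measure $\lambda_0$ has mass zero and a bounded density on $[-\gamma,0]$. Hence

$$
k(1+b)H=k^2\int e^{zs}N_x(ds),\qquad N_x=P_x*(\delta_0+a_+\lambda_+)*\lambda_0 .
$$

The measure $N_x$ is absolutely continuous and has mass zero. Moreover,

$$
|(\delta_0+a_+\lambda_+)*\lambda_0|\le C(\lambda_-+a_+\lambda_+)\le CP_x/a_- .
$$

By (3.3) we obtain the inequality of measures

$$
|v(x)N_x|\le C\varepsilon^{-1}\|v\|_{\mathcal V}\,\mu^0_x .
\tag{3.5}
$$

Let $\mathcal R$ be the set of $\mu\in\mathcal Y$ with the following two properties.

* **(R1)** There is $c_\mu>0$ such that $\mu_x\ge c_\mu\mu_x^0$ and $\mu_x(\{2\gamma\})=0$ for a.e. $x$.
* **(R2)** Problem (3.1) has a solution $w=W+Hf$ with $f$ regular and $\|f\|_{\mathcal F}<\varepsilon$.

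This set is not empty. Apply Lemma 3.2 to (3.2), with $f=0$ and $G=G_0$. We get $\|f_1\|_{\mathcal F}+\|v\|_{\mathcal V}\le C\varepsilon^2$, and (3.5) shows that $\mu^0+vN\in\mathcal R$ for small $\varepsilon$.

For small $\varepsilon$ and real $z$, (3.3) and (3.4) show that the solution in (R2) satisfies

$$
\tfrac12k(1+a_+\Phi_+)\le w\le2k(1+a_+\Phi_+).
\tag{3.6}
$$

From now on $\varepsilon$ is fixed. Let $\mathcal K$ be the closure of $\mathcal R$ in $\mathcal Y$.

*For every $\mu\in\mathcal K$ and every real $z$, problem (3.1) has a solution satisfying (3.6).* To see this, let $\mu^n\in\mathcal R$ tend to $\mu$. The corresponding $w_n(\cdot,z)$ are uniformly bounded, and uniformly Lipschitz by (3.1). A subsequence converges locally uniformly. Since $\int_0^xq_{\mu^n}\to\int_0^xq_\mu$, the limit solves (3.1).

### 3.2. Removing the relaxation

For a compact interval $J\subset\,]0,\infty[$ put

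$$
E_J(\mu)=\int_J\Big[\int s^2\mu_x(ds)-\Big(\int s\,\mu_x(ds)\Big)^2+\mu_x(\{0\})\Big]dx .
$$

This nonnegative functional is upper semicontinuous on $\mathcal Y$. Indeed, the first term is continuous, the barycentres of a convergent sequence converge weakly in $L^2(J)$, and the last term is the mass of a compact set.

**Lemma 3.3.** *For every $J$ and every integer $j\ge1$, each $\mu\in\mathcal R$ is a limit of elements of $\mathcal R$ with $E_J<1/j$.*

*Proof.* **Step 1: mixing.** For $0<\kappa<\gamma$ let $\mu_x^*$ be $(1-\kappa)$ times the restriction of $\mu_x$ to $[-2\gamma,2\gamma-\kappa]$, and let $\mathfrak m(x)$ be its mass. By (R1) and dominated convergence we can fix $\kappa$ so that

$$
\int_J(1-\mathfrak m)\,dx<\frac1{4j}.
$$

In the rest of this proof the constants may also depend on $J$, $\kappa$ and $\varepsilon$.

Divide $J$ into intervals of equal length $\ell\le\gamma/2$. On each such interval $J'$, the quantile construction gives a nondecreasing function $\sigma:J'\to[-2\gamma,2\gamma-\kappa]$ which pushes the measure $\mathfrak m\,dx$ forward to $\int_{J'}\mu_x^*\,dx$. Put $\tilde\sigma=\sigma+\ell\,\mathbf 1_{\{\sigma=0\}}$ and

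$$
\tilde\mu_x=\mu_x-\mu_x^*+\mathfrak m(x)\,\delta_{\tilde\sigma(x)}\quad(x\in J),\qquad\tilde\mu_x=\mu_x\quad(x\notin J).
$$

Then $\tilde\mu\in\mathcal Y$, $\tilde\mu_x\ge\kappa\mu_x$, and $\tilde\mu_x(\{2\gamma\})=0$ a.e. Since $\tilde\sigma\ne0$, we have $E_J(\tilde\mu)\le2\int_J(1-\mathfrak m)<1/(2j)$. Also $\tilde\mu\to\mu$ in $\mathcal Y$ as $\ell\to0$.

**Step 2: the error.** We have $q_{\tilde\mu}-q_\mu=r+r_0$, where both terms vanish off $J$, and on $J$

$$
r=k^2\Big(\mathfrak m\,e^{z\sigma}-\int e^{zs}\mu_x^*(ds)\Big),\qquad r_0=k^2\,\mathfrak m\,\mathbf 1_{\{\sigma=0\}}(e^{\ell z}-1).
$$

The function $r$ has mean zero on every $J'$. So $Z=\int_0^xr$ also vanishes off $J$. With $Y=\max(|k|^{2+2\gamma-\kappa},|k|^{2-2\gamma})$ we have

$$
|r|\le2Y,\qquad|Z|+|r_0|\le C\ell\,Y .
$$

Let $\chi=(1+\ell e^{(1+\gamma)z})^{-1}$ and $\xi=\min(1,\ell|k|^{1+\gamma})$. Since $(1+\gamma)7\pi/8<\pi$, the function $\chi$ is holomorphic in $S$, and

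$$
|1-\chi|=\ell|k|^{1+\gamma}|\chi|\le C\xi .
$$

Let $w=W+Hf$ be given by (R2), and set $\tilde w=w-\chi Z$. Then $\tilde w=W+H\tilde f$ and $\tilde w^2-\tilde w'=q_{\tilde\mu}+HG$, where

$$
\tilde f=f-\chi Z/H,\qquad HG=-2w\chi Z+\chi^2Z^2-(1-\chi)r-r_0 .
$$

The functions $r$, $r_0$ and $Z$ vanish at $z=0$. So $\tilde f$ and $G$ are holomorphic in $S$. We claim that

$$
\|\tilde f-f\|_{\mathcal F}+\|G\|_{\mathcal G}\to0\qquad(\ell\to0).
\tag{3.7}
$$

Only $x\in J$ matters, and there $x$, $\varrho$ and $a_+$ lie between positive constants. By the maximum principle it suffices to consider $|z|\ge1$.

If $|k|\ge1$, then $\operatorname{Re}\Phi_+\ge c|k|^\gamma\langle z\rangle^{-1}$. Hence $|H|,|W|\ge c|k|^{1+\gamma}\langle z\rangle^{-3}$, while $|w|\le C|k|^{1+\gamma}$. Since $\ell\le\xi$, we get

$$
|\chi Z|\le C\xi|k|^{1+\gamma-\kappa},\qquad|HG|\le C\xi|k|^{2+2\gamma-\kappa}.
$$

Consequently

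$$
|\tilde f-f|+\frac{|G|}{|W|\langle z\rangle^{-2}}\le C\min(1,\ell|k|^{1+\gamma})\,|k|^{-\kappa}\langle z\rangle^8,
$$

and the right-hand side tends to zero uniformly for $|k|\ge1$.

If $|k|\le1$, then $|H|,|W|\ge c|k|$, $|w|\le C|k|$ and $|\chi Z|+|HG|\le C\ell|k|^{2-2\gamma}$. Hence $|\tilde f-f|\le C\ell|k|^{1/2}$ and $|G|\le C\ell|W||k|^{-1/2}$. This proves (3.7).

**Step 3: correction.** For small $\ell$, Lemma 3.2 applies to $\tilde w$. It gives $f_1$ and $v$ whose norms tend to zero with $\ell$. Thus $\|\tilde f+f_1\|_{\mathcal F}<\varepsilon$ for small $\ell$. By (3.5), $\tilde\mu+vN\ge\frac12\kappa c_\mu\mu^0$ for small $\ell$, so that $\tilde\mu+vN\in\mathcal R$. By (3.5) again, the total variation of $vN_x$ tends to zero uniformly in $x$. Hence $\tilde\mu+vN\to\mu$, and $E_J(\tilde\mu+vN)<1/j$ for small $\ell$. $\square$

We can now finish the proof of Theorem 1.1. The sets $\{\mu\in\mathcal K:E_{[1/j,j]}(\mu)<1/j\}$, $j\ge2$, are open in $\mathcal K$, and they are dense by Lemma 3.3. By Baire's theorem their intersection $\mathcal K_0$ is a dense $G_\delta$. Every $\mu\in\mathcal K_0$ has the form

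$$
\mu_x=\delta_{\sigma(x)},\qquad0<|\sigma(x)|\le2\gamma\quad\text{a.e.}
$$

By (R1), the dense sets $\mathcal R$ and $\mathcal K_0$ are disjoint. So the nonempty compact metric space $\mathcal K$ has no isolated points, and $\mathcal K_0$ has the cardinality of the continuum.

Given $\mu\in\mathcal K_0$, put $\alpha=\alpha_0$ on $]0,d[$ and $\alpha(x)=\alpha_0(1+\frac12\sigma(x-d))$ for $x>d$. Let $w$ satisfy (3.1) and (3.6). The function

$$
\psi(x)=e^{-kx}\quad(x\le d),\qquad\psi(x)=\exp\Big(-kd-\int_0^{x-d}w(y,z)\,dy\Big)\quad(x\ge d)
$$

belongs to $H^2(\Omega)$ and solves (1.2). Therefore $M_\alpha(\tau)=\tau^{\alpha_0/2}$. Finally, $\Phi_+=(k^\gamma-1)/(\gamma\log k)$ and $a_+>0$, so (3.6) gives (1.3) with $\beta=\alpha_0(1+\gamma/2)$. $\square$

### 3.3. Proof of Corollary 1.3

(i) Take an order $\alpha_1$ from Theorem 1.1 with $d=0$, and put $\alpha(x)=\alpha_1(|x-p|-R)$ outside $B_R$. There $U^0$ is a multiple of $e^{-k(|x-p|-R)}/|x-p|$. Replace the exponential by $\psi(|x-p|-R,\tau)$. The Cauchy data on $\partial B_R$ do not change, so the resulting function is the unique $H^2$ solution $U$.

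(ii) Take $\alpha_1$ from Theorem 1.1 with $d=R-R_0$, and use the order $\alpha_1(y)$, where $y=R-|x-p|$. In $B_{R_1}$ we have

$$
U^0=\tau^{\alpha_0-1}\frac{\sinh k|x-p|}{k|x-p|}\int_{R_1}^{R_2}s(R_2^2-s^2)^m(s^2-R_1^2)^me^{-ks}\,ds .
$$

Its value $U^0_R$ on $\partial B_R$ thus satisfies $\log U_R^0=-k(R_1-R)+o(k)$.

The function $|x-p|U$ solves the differential equation (1.2) in $y$ and vanishes at $y=R$. So it is a multiple of $\psi(y)\int_y^R\psi^{-2}$, and

$$
I(\tau)=4\pi R^2(U_R^0)^2\Big[k+\Big(\int_0^R\psi^{-2}dy\Big)^{-1}-k\coth kR\Big].
$$

Since $\psi$ is decreasing, (1.3) shows that the middle term is $O(\exp(-2\tau^{\beta/2}))$. The bracket is therefore $-2ke^{-2kR}(1+o(1))$, and $\log|I(\tau)|=-2kR_1+o(k)$. $\square$

## 4. Proof of Lemmas 3.1 and 3.2

### 4.1. Proof of Lemma 3.1

We work in the wider strip $S'=\{|\operatorname{Im}z|<15\pi/16\}$. The functions $\theta_s$, $|s|\le\gamma$, are holomorphic in the right half-plane. In every smaller closed sector,

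$$
|\theta_s(y)|\le C|y|^{-s}\min(|y|,|y|^{-1/4}),
$$

and the reverse inequality holds, with another constant, for $y>0$. This gives $a_-\ge c\varepsilon\varrho$.

Put $\varrho_0(x)=\min(x^{1-\gamma},x^{\gamma-1/4})$. We have

$$
|\Phi_\pm|\le\max(1,|k|^{\pm\gamma})\le\max(1,|y|^{\mp\gamma})\max(1,|ky|^{\pm\gamma}).
$$

Together with Cauchy's estimate this yields, for $|\arg y|\le15\pi/32$,

$$
\big(|a_\pm(y)|+|y\,a_\pm'(y)|\big)(1+|\Phi_\pm(z)|)\le C\varepsilon\varrho_0(|y|)\max(1,|ky|^{\pm\gamma}).
\tag{4.1}
$$

Taking $|ky|=1$ gives $a_\pm\le C\varepsilon$.

The choice of $a_\pm$ produces a cancellation. The function $\theta_s$ is the convolution of $2^{-s}x^{-1/4-s}/\Gamma(\frac34-s)$ with $x^{1/4}e^{-x}$. Hence, for $k>0$,

$$
\int_0^\infty e^{-2ky}\theta_s(y)\,dy=k^s\,\Theta(k),\qquad\Theta(k)=\Gamma(\tfrac54)(2k)^{-3/4}(2k+1)^{-5/4}.
$$

It follows that

$$
\int_0^\infty e^{-2ky}a_\pm\,dy=\mp\varepsilon\,\Theta(k)\,\frac{\Phi_\mp(z)-1}z,\qquad\int_0^\infty e^{-2ky}b(y,z)\,dy=0 .
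$$

For real $z$ we therefore have $\phi=2k\int_0^\infty e^{-2ky}b(x+y,z)\,dy$, that is,

$$
\phi(x,z)-b(x,z)=\int_0^\infty e^{-2ky}\,b'(x+y,z)\,dy .
\tag{4.2}
$$

By analytic continuation, (4.2) holds for all $z\in S'$ if the integral is taken along the ray $\arg y=-\frac12\operatorname{Im}z$. On this ray $\operatorname{Re}(ky)\ge c|ky|$ and $|x+y|\ge x$.

If $X\ge1$, then (4.1), (4.2) and the monotonicity of $\varrho_0(x)x^{\gamma-1}$ give $|\phi-b|\le C\varepsilon\varrho_0X^{\gamma-1}$. If $X\le1$, the definition of $\phi$ gives

$$
|\phi|\le C\varepsilon|k|\int_0^x\varrho_0(y)|ky|^{-\gamma}dy\le C\varepsilon\varrho_0(x)X^{1-\gamma}.
$$

Using (4.1) once more, we obtain for all $x>0$ and $z\in S'$

$$
|\phi-b|\le C\varepsilon\varrho_0\min(X^{-\gamma},X^{\gamma-1}),\qquad|\phi+b|\le C\varepsilon\varrho_0\max(X^{-\gamma},X^\gamma),
\tag{4.3}
$$

$$
|\phi-a_+\Phi_+|\le C\varepsilon .
\tag{4.4}
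$$

For (4.4), bound $\phi$ and $a_+\Phi_+$ separately when $X\le1$. When $X\ge1$, write the difference as $(\phi-b)-a_++a_-(\Phi_--1)$. This completes the proof of (3.3).

By (3.3), $|H|\le2|W||A|$. If $|k|\ge1$, then $|A|\le C\langle z\rangle^{-2}$. If $|k|\le1$, then

$$
|A|\,\varrho\min(1,X)^{1/2}\le C|k|^{-\gamma}x^{-1/3}X^{1/3}=C|k|^{1/3-\gamma}\le C\langle z\rangle^{-2}.
$$

This proves (3.4).

Since $b$ and $\phi$ vanish at $z=0$, the function $G_0$ is holomorphic. For $|z|\ge1$,

$$
|A|^{-1}\le C\max(1,|k|^\gamma)\le C\max(1,x^{-\gamma})\max(1,X^\gamma).
$$

Also $\varrho_0^2\max(1,x^{-\gamma})\le\varrho$. Thus (4.3) gives

$$
|G_0|\le C\varepsilon^2|k|\,\varrho\min(X^{-2\gamma},X^{3\gamma-1})\le C\varepsilon^2|k|\,\varrho\,X^{-1/2}.
$$

The maximum principle extends the last bound to $|z|\le1$. As $|k|\le2|W|$, the lemma is proved. $\square$

### 4.2. The linear problem

We construct a linear map $G\mapsto(f,v)$ from $\mathcal G$ to $\mathcal F\times\mathcal V$, with norm at most $C$, such that $f$ is regular and

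$$
f'-2Wf+vW=G .
\tag{4.5}
$$

**The logarithm of $W$.** By (4.4), $|\arg(1+\phi)|\le\pi\gamma+C\varepsilon$ in $S'$. Let $\Lambda=z+\log(1+\phi)$, so that $W=e^\Lambda$. The interior gradient estimate for harmonic functions gives $|\partial_z\Lambda-1|\le32\gamma+C\varepsilon$ in $S$. Hence, for small $\varepsilon$,

$$
|\operatorname{Im}(\Lambda-z)|\le\tfrac1{10},\qquad|\partial_z\Lambda-1|\le\tfrac1{10}\qquad\text{in }S .
\tag{4.6}
$$

Moreover $\Lambda'=2k(\phi-b)/(1+\phi)$. By (4.3) and Cauchy's estimate,

$$
|\Lambda'|+|\partial_z\Lambda'|\le C\varepsilon|k|X^{-1/2}=C\varepsilon x^{-1/2}e^{\operatorname{Re}z/2}\qquad\text{in }S .
\tag{4.7}
$$

**Solving near the edges of the strip.** On $\Sigma=\{5\pi/8<|\operatorname{Im}z|<7\pi/8\}$, (4.6) gives $\operatorname{Re}W\le-|W|/4$. Assume $\|G\|_{\mathcal G}\le1$ and define

$$
F(x,z)=\int_0^x\exp\Big(2\int_y^xW(y',z)\,dy'\Big)G(y,z)\,dy,\qquad z\in\Sigma .
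$$

This function is holomorphic in $z$ and satisfies $F'-2WF=G$.

To estimate it, consider the measure $\mathsf p(dy)=|W(y)|\exp(-\frac12\int_y^x|W|)\,dy$ on $]0,x[$. We have $|W|\ge|k|/2$ everywhere, and $|W(y)|\le C|k|$ when $|k|y\le1$. Hence

$$
\mathsf p(]0,y[)\le Ce^{-|k|(x-y)/4}\min(1,|k|y)\le C\min(1,X)\,\frac yx,\qquad0<y\le x .
$$

For the last inequality, distinguish $y\le x/2$ and $y>x/2$. The value at $y\le x$ of the weight $\varrho\,(\langle z\rangle^{-2}+X^{-1/2})$ is at most $(x/y)^{5/6}$ times its value at $x$. Since $(x/y)^{5/6}$ is decreasing and integrable in $y$, we conclude that

$$
|F|\le C\varrho\,Q,\qquad Q(x,z)=\min(1,X)\,(\langle z\rangle^{-2}+X^{-1/2}).
\tag{4.8}
$$

Note that $Q\le2\min(1,X)^{1/2}$. Also, the integral of $Q(x,\cdot)$ over any horizontal line is bounded independently of $x$.

**Extension to the whole strip.** For $z,\omega\in S$ put

$$
\zeta=\Lambda(x,\omega)-\Lambda(x,z),\qquad K(x,z,\omega)=\frac{\partial_\omega\Lambda(x,\omega)}{e^\zeta-1}.
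$$

By (4.6), $|\zeta-(\omega-z)|\le|\omega-z|/10$ and $|\operatorname{Im}\zeta|\le7\pi/4+1/5<2\pi$. So the only singularity of $K$ is a simple pole at $\omega=z$, with residue $1$. Since this residue does not depend on $x$, the derivative $K'$ is holomorphic. The kernel is chosen so that

$$
K\cdot\big(W(x,\omega)-W(x,z)\big)=W(x,z)\,\partial_\omega\Lambda(x,\omega).
\tag{4.9}
$$

For $|\omega-z|\ge\pi/16$ we have $|e^\zeta-1|\ge c\max(1,|e^\zeta|)$. With $\Upsilon=\min(1,e^{\frac9{10}\operatorname{Re}(z-\omega)})$, (4.6) and (4.7) then give

$$
|K|\le C\Upsilon,\qquad|K'|\le C\varepsilon x^{-1/2}\big(e^{\operatorname{Re}z/2}+e^{\operatorname{Re}\omega/2}\big)\Upsilon .
\tag{4.10}
$$

Let $\mathcal C_\vartheta$ be the positively oriented boundary of $\{|\operatorname{Im}\omega|<\vartheta\}$. For $\max(5\pi/8,|\operatorname{Im}z|)<\vartheta<7\pi/8$ define, with $F=F(x,\omega)$,

$$
f=\frac1{2\pi i}\int_{\mathcal C_\vartheta}KF\,d\omega,\qquad
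v=-\frac1{\pi i}\int_{\mathcal C_\vartheta}\partial_\omega\Lambda\,F\,d\omega,\qquad
TG=\frac1{2\pi i}\int_{\mathcal C_\vartheta}K'F\,d\omega .
$$

By (4.8) and Cauchy's theorem these integrals converge and do not depend on $\vartheta$. Thus $f$ and $TG$ are holomorphic in $S$. By symmetry, $v$ is real, and $f$ and $TG$ are real for real $z$.

If $|\operatorname{Im}z|\le3\pi/4$, we take $\vartheta=13\pi/16$. Otherwise we move the contour to $\vartheta=11\pi/16$. This adds the residue $F(x,z)$ to the formula for $f$ and adds nothing to that for $TG$. In both cases (4.10) holds on the contour, and

$$
\int\Upsilon e^{\operatorname{Re}\omega/2}|d\omega|\le Ce^{\operatorname{Re}z/2},\qquad\int\Upsilon\,Q(x,\omega)\,|d\omega|\le C\min(1,X)^{1/2}.
$$

With (4.8) we obtain

$$
|f|\le C\varrho\min(1,X)^{1/2},\qquad|v|\le C\varrho,\qquad|TG|\le C\varepsilon\varrho\,|k|X^{-1/2}.
\tag{4.11}
$$

Next, $(KF)'=K'F+K\,(2W(x,\omega)F+G(x,\omega))$. For fixed $z$ and $\vartheta$, the second term is bounded on $\mathcal C_\vartheta$ by a constant times

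$$
\min\big(|W(x,\omega)|,|W(x,z)|\big)\,\big(\langle\omega\rangle^{-2}+(xe^{\operatorname{Re}\omega})^{-1/2}\big).
$$

This is integrable, locally uniformly in $x>0$. So $f$ is regular and may be differentiated under the integral sign. The same bound shows that $KG\to0$ at both ends of the strip, so that

$$
\frac1{2\pi i}\int_{\mathcal C_\vartheta}K\,G(x,\omega)\,d\omega=G(x,z).
$$

Using (4.9), we arrive at

$$
f'-2Wf+vW=G+TG .
$$

By (4.11), the operator $T$ on $\mathcal G$ has norm at most $C\varepsilon\le1/2$. Applying the construction to $(1+T)^{-1}G$ solves (4.5).

### 4.3. Proof of Lemma 3.2

Substitute $w_1=W+H(f+f_1)$, divide by $H$, and use $k(1+b)=W-k(\phi-b)$. The equation to be solved becomes

$$
f_1'-2Wf_1+vW=G+\mathcal N(f_1,v),
\tag{4.12}
$$

where

$$
\mathcal N(f_1,v)=H(2f+f_1)f_1-\frac{a_+'\Phi_+}{1+a_+\Phi_+}\,f_1+v\,k(\phi-b).
$$

By (3.4), $\|Hf_2f_3\|_{\mathcal G}\le C\|f_2\|_{\mathcal F}\|f_3\|_{\mathcal F}$ for all $f_2,f_3\in\mathcal F$. By (4.1) and (4.3),

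$$
\Big|\frac{a_+'\Phi_+}{1+a_+\Phi_+}\Big|\min(1,X)^{1/2}\le\frac{C\varepsilon}x\max(1,X^\gamma)\min(1,X)^{1/2}\le C\varepsilon|k|X^{-1/2},
$$

$$
|k(\phi-b)|\le C\varepsilon|k|X^{-1/2}.
$$

Hence $\mathcal N$ maps the ball $\|f_1\|_{\mathcal F}+\|v\|_{\mathcal V}\le\varepsilon$ into $\mathcal G$, vanishes at the origin, and has Lipschitz constant at most $C\varepsilon$.

Let $\mathcal L$ be the solution map of (4.5), and let $C_1/2$ be the bound for its norm found in Section 4.2. For small $\varepsilon$, the map

$$
(f_1,v)\mapsto\mathcal L\big(G+\mathcal N(f_1,v)\big)
$$

is a contraction of the closed ball of radius $C_1\|G\|_{\mathcal G}\le\varepsilon$. Its fixed point lies in the range of $\mathcal L$. So $f_1$ is regular and (4.12) holds. $\square$

## 5. Some additional remarks

**(1)** Let $\alpha_*$ be any order which equals a constant $\alpha_0$ on some half-line $]d,\infty[$, for example a piecewise constant order with finitely many layers. Replacing it there by an order from Theorem 1.1 does not change $\psi'(d)/\psi(d)$. So $\alpha_*$ shares its Dirichlet-to-Neumann map with a continuum of other orders.

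**(2)** The solutions of (1.1) also describe a layered half-space in any dimension under a spatially uniform input. Likewise, $R\,u_g(|x-p|-R,t)/|x-p|$ solves the corresponding problem outside a ball in $\mathbb R^3$. In both geometries the orders of Theorem 1.1 are invisible to all spatially uniform inputs.

**(3)** The orders constructed here are discontinuous. Integrating (3.1) over a compact interval $J\subset\,]0,\infty[$ and using (3.6) gives

$$
\int_Jk^{\sigma(x)}dx\ge c_J\,k^{2\gamma}(\log k)^{-2}
$$

for large $k$. So the essential supremum of $\sigma$ is $2\gamma$ on every interval, whereas $\sigma$ is negative on a set of positive measure by Theorem 1.2. We do not know whether a nonconstant continuous order can be invisible.

**(4)** In a bounded domain we have proved only that formula (1.4) fails; the data in Corollary 1.3 (ii) are not those of the homogeneous ball. This paper does not decide whether two different measurable orders on a bounded interval can produce exactly the same flux.

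## References

[1] G. Borg, Uniqueness theorems in the spectral theory of $y''+(\lambda-q(x))y=0$, Proc. 11th Scandinavian Congress of Mathematicians, Oslo, 1952.

[2] C. Castro and S. J. Cox, Achieving arbitrarily large decay in the damped wave equation, SIAM J. Control Optim. 39 (2001).

[3] A. Cellina, On the differential inclusion $x'\in[-1,+1]$, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. 69 (1980).

[4] B. Dacorogna and P. Marcellini, General existence theorems for Hamilton–Jacobi equations in the scalar and vectorial cases, Acta Math. 178 (1997).

[5] C. De Lellis and L. Székelyhidi Jr., The Euler equations as a differential inclusion, Ann. of Math. 170 (2009).

[6] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem*, Academic Press, 1976.

[7] J. Hong, B. Jin and Y. Kian, Identification of a spatially-dependent variable order in one-dimensional subdiffusion, SIAM J. Math. Anal. 57 (2025).

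[8] J. Hong, B. Jin and Y. Kian, Unique and stable recovery of space-variable order in multidimensional subdiffusion, arXiv:2507.06524.

[9] J. Hong, B. Jin and Y. Kian, Unique determination of variable order in subdiffusion from a single measurement, arXiv:2602.23037.

[10] M. Ikehata and Y. Kian, The enclosure method for the detection of variable order in fractional diffusion equations, Inverse Probl. Imaging 17 (2023); arXiv:2202.02726.

[11] Y. Kian, E. Soccorsi and M. Yamamoto, On time-fractional diffusion equations with space-dependent variable order, Ann. Henri Poincaré 19 (2018); arXiv:1701.04046.

[12] V. A. Marchenko, Some questions in the theory of one-dimensional linear differential operators of the second order I, Trudy Moskov. Mat. Obšč. 1 (1952).

[13] S. Müller, Variational models for microstructure and phase transitions, Lecture Notes in Math. 1713, Springer, 1999.

[14] OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint, September 2026, github.com/openai/math.

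[15] T. G. Philbin, All-frequency reflectionlessness, arXiv:1510.02920.

[16] J. Skaar and M. W. Haakestad, Inverse scattering of dispersive stratified structures, arXiv:1207.7234.

[17] J. Sylvester, D. Winebrenner and F. Gylys-Colwell, Layer stripping for the Helmholtz equation, SIAM J. Appl. Math. 56 (1996).
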